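# Removable Cantor sets in the Heisenberg group without singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis and Mattila constructed a self-similar set in the Heisenberg group that has positive and finite measure in the critical dimension and is removable for Lipschitz harmonic functions. We give a short proof for the same set. It tests the equation against one explicit harmonic function and uses no singular integral operators. We also give short proofs of their representation theorem and their unboundedness criterion. Finally, we show that every separated self-similar set of critical dimension is removable.

## 1. Introduction

Write points of $\mathbb H^n$ as $p=(z,t)$, with $z=(x,y)\in\mathbb R^n\times\mathbb R^n$ and $t\in\mathbb R$. The group law is
$$(z,t)(z',t')=(z+z',\,t+t'+2\omega(z,z')),\qquad \omega(z,z')=y\cdot x'-x\cdot y'.$$
Put $\tau_q(p)=qp$, $\delta_r(z,t)=(rz,r^2t)$, $\|p\|=(|z|^4+t^2)^{1/4}$ and $d(p,q)=\|p^{-1}q\|$. The homogeneous dimension is $Q=2n+2$, and we set $s=Q-1$. Let
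$$X_i=\partial_{x_i}+2y_i\partial_t,\qquad Y_i=\partial_{y_i}-2x_i\partial_t,\qquad \nabla=(X_1,\dots,Y_n),\qquad \Delta=\sum_i(X_i^2+Y_i^2).$$
A function $f$ is *harmonic* if $\Delta f=0$. A compact set $K$ is *removable* if, for every domain $D\supset K$, every Lipschitz function on $D$ that is harmonic in $D\setminus K$ is harmonic in $D$.

Fix an even integer $N>16n$ and define $r$ by $(\tfrac12N^{2n+2}+1)r^s=1$. Then $r<1/N$. Let $C_{Q-1}$ be the invariant compact set of the maps
$$\delta_r\quad\text{and}\quad\tau_{(a,b)}\circ\delta_r,\qquad a\in\{0,\tfrac1N,\dots,\tfrac{N-1}N\}^{2n},\quad b\in\{\tfrac12,\tfrac12+\tfrac1{N^2},\dots,1-\tfrac1{N^2}\}.\tag{1}$$

The main theorem of Chousionis and Mattila is the following.

**Theorem A** ([CM, Theorem 4.5]). *The set $C_{Q-1}$ satisfies $0<\mathcal H^{s}(C_{Q-1})<\infty$ and is removable.*

### Previous work

The proof in [CM] has four parts.

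1. The function is represented as a potential, using mollification and the divergence theorem of Franchi, Serapioni and Serra Cassano.
2. Kernel estimates, a Cotlar-type inequality (used twice) and a blow-up at a point of approximate continuity show that a maximal singular integral is bounded.
3. A criterion for self-similar sets shows that this maximal singular integral is unbounded.
4. The pieces of $C_{Q-1}$ are separated by a Strichartz-type tile, obtained by solving a functional equation.

Chousionis, Magnani and Tyson [CMT] extended the existence of such removable sets to Carnot groups. They use a different set, but again a divergence theorem and the singular integral criterion. Chousionis and Urbański [CU] reproved and strengthened the criterion using Birkhoff's ergodic theorem. These are the simplest earlier arguments I know.

### What is new

We replace parts 2 and 3 by one test-function estimate, inequality (5) below. Part 1 becomes a one-paragraph cutoff argument, and part 4 becomes a bound on the diameter of vertical fibres. The proof of Theorem A, in Sections 2 and 3, uses no maximal operator, perimeter theory, differentiation theorem or blow-up limit.

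Section 4 proves the representation theorem and the criterion of [CM] in full, although Theorem A no longer needs them. Section 5 proves that *every* separated self-similar set of dimension $Q-1$ is removable. This was left open in [CM, Section 5] and appears to be new. No proof below uses a result of [CM].

Some of the ideas are old. Passing to a piece where the density is almost constant, and using the sign of a kernel at a corner, follows the tradition of Garnett's example [G]; see [MPT] for a caloric version. The product cutoff in Lemma 1 comes from Harvey and Polking [HP], and is used in Carnot groups in [CT]. We differentiate it only once, so we need none of their tilings.

## 2. Preliminaries

Balls are open, and $A$ denotes constants depending only on $n$. Hausdorff measure is normalized by $\sum(\operatorname{diam})^s$. We write $|\nabla\varphi|=\sum_i(|X_i\varphi|+|Y_i\varphi|)$.

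We use two classical facts.

* Distributional solutions of $\Delta f=0$ are smooth [Hö].
* For a suitable $c_n>0$, the function $\Gamma(p)=c_n\|p\|^{2-Q}$ is a fundamental solution: $-\Delta\Gamma$ is the unit mass at $0$ [F].

If $f$ is $L$-Lipschitz on an open set $D$, then
$$\Big|\int f\,\Delta\varphi\Big|\le L\int|\nabla\varphi|\qquad(\varphi\in C_c^\infty(D)).\tag{2}$$
Indeed, $X_i$ is the limit of difference quotients along the maps $p\mapsto p\cdot(\varepsilon e_i,0)$. These maps preserve Lebesgue measure and move each point a distance $|\varepsilon|$. Hence $|\int fX_ig|\le L\int|g|$ for test functions $g$, and likewise for $Y_i$.

**Self-similar sets.** Let $S_i=\tau_{q_i}\circ\delta_{r_i}$ for $i=0,\dots,J$, where $0<r_i<1$ and $\sum r_i^s=1$. Let $C=\bigcup S_i(C)$ be the invariant compact set. For a word $w=i_1\dots i_m$ put
$$S_w=S_{i_1}\circ\dots\circ S_{i_m},\qquad r_w=r_{i_1}\cdots r_{i_m},\qquad C_w=S_w(C).$$
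The sets $C_w$ are called *cylinders*. We call $C$ a *separated self-similar set of dimension $s$* if the sets $C_i$ are pairwise disjoint. In that case let $\gamma>0$ be the least distance between two of them, and let $\mu=\mathcal H^s|_C$. Then
$$\operatorname{dist}(C_w,C\setminus C_w)\ge\gamma r_w,\qquad \mu(S_wF)=r_w^s\mu(F)\ \ (F\subset C),\qquad 0<\mu(C)<\infty.\tag{3}$$

The first two statements follow by scaling. Covering by cylinders gives $\mu(C)\le(\operatorname{diam}C)^s$. For the lower bound, take the probability measure giving mass $r_w^s$ to $C_w$. It gives each $F\subset C$ mass at most $(\operatorname{diam}F/\gamma)^s$, as one sees from the smallest cylinder containing $F$. Hence $\mu(C)\ge\gamma^s$.

## 3. Proof of Theorem A

### 3.1. The Laplacian has a bounded density

**Lemma 1.** *Let $K$ be a compact subset of an open set $D$, with $\mathcal H^s(K)<\infty$. If $f$ is $L$-Lipschitz on $D$ and harmonic in $D\setminus K$, then $\Delta f=h\,\mathcal H^s|_K$ for a Borel function $h$ with $|h|\le AL$.*

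*Proof.* Let $\psi\in C_c^\infty(D)$, $F=K\cap\operatorname{spt}\psi$ and $\varepsilon>0$. Cover $F$ by finitely many balls $B_j$ of radii $\rho_j<\varepsilon$ with $\sum\rho_j^s\le\mathcal H^s(F)+\varepsilon$. Translating and dilating a fixed bump function gives smooth functions $0\le\varphi_j\le1$ with
$$\varphi_j=1\text{ on }B_j,\qquad\int\varphi_j\le A\rho_j^{s+1},\qquad\int|\nabla\varphi_j|\le A\rho_j^s.$$
Put $\chi=1-\prod(1-\varphi_j)$. Then $0\le\chi\le\sum\varphi_j$ and $|\nabla\chi|\le\sum|\nabla\varphi_j|$. The support of $(1-\chi)\psi$ misses $K$, so (2) gives
$$|\langle\Delta f,\psi\rangle|=|\langle\Delta f,\chi\psi\rangle|\le AL\big(\|\psi\|_\infty+\varepsilon\|\nabla\psi\|_\infty\big)\big(\mathcal H^s(F)+\varepsilon\big).$$
Let $\varepsilon\to0$. By the Riesz representation theorem, $\Delta f$ is a signed measure whose total variation on each open set $O\subset D$ is at most $AL\,\mathcal H^s(K\cap O)$. Outer regularity extends this bound to Borel sets, and the Radon–Nikodym theorem gives $h$. ∎

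### 3.2. The test function

For $p\ne0$ let
$$k(p)=\frac{y_1|z|^2+x_1t}{\|p\|^{Q+2}}=\frac1{2-Q}\,(\partial_{y_1}+2x_1\partial_t)\,\|p\|^{2-Q}.$$
The field $\partial_{y_1}+2x_1\partial_t$ commutes with every $X_i$ and $Y_i$. Hence
$$\Delta k=0\ \text{ on }\mathbb H^n\setminus\{0\},\qquad k\circ\delta_\lambda=\lambda^{-s}k.\tag{4}$$

**Proposition 2.** *Let $C$ be a separated self-similar set of dimension $s$ with $S_0=\delta_r$. Suppose that $k$ is nonnegative and not identically zero on $C\setminus\{0\}$. Then $C$ is removable.*

*Proof.* Let $f$ be $L$-Lipschitz on $D\supset C$ and harmonic in $D\setminus C$. By Lemma 1, $\sigma=\Delta f$ is a measure with $|\sigma|\le AL\mu$. Suppose that $\sigma\ne0$.

*Step 1: cylinders of almost maximal density.* Every relatively open subset of $C$ is a countable disjoint union of cylinders. So, after replacing $f$ by $-f$ if necessary,
$$M:=\sup_w\frac{\sigma(C_w)}{\mu(C_w)}\in(0,\infty).$$
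For the same reason $\nu=M\mu-\sigma$ is a nonnegative measure. By the definition of $M$,
$$\inf_w\,r_w^{-s}\nu(C_w)=0.$$

*Step 2: an inequality for $\mu$.* Let $\rho=\min\{\gamma,\operatorname{dist}(C,\mathbb H^n\setminus D)\}$ and $B=B(0,\rho)$. Since $0\in C$, the ball $S_w(B)$ lies in $D$, and by (3) it misses $C\setminus C_w$.

For $\psi\in C_c^\infty(B)$ put $\psi_w=\psi\circ S_w^{-1}$. Changing variables and using $\int\Delta\psi=0$, we get
$$\int\psi_w\,d\sigma=r_w^{Q-2}\int\big(f(S_wp)-f(S_w0)\big)\Delta\psi(p)\,dp\le Lr_w^s\int\|p\|\,|\Delta\psi(p)|\,dp.$$
Also $\int\psi_w\,d\nu\le\|\psi\|_\infty\nu(C_w)$. The sum of these two integrals is $M\int\psi_w\,d\mu=Mr_w^s\int\psi\,d\mu$. Divide by $r_w^s$ and take the infimum over $w$:
$$M\int\psi\,d\mu\le L\int\|p\|\,|\Delta\psi(p)|\,dp\qquad(\psi\in C_c^\infty(B)).\tag{5}$$

*Step 3: testing with $k$.* Fix $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $\theta=1$ near $0$. For small $\varepsilon$, the function
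$$\psi^\varepsilon=(\theta-\theta\circ\delta_{1/\varepsilon})\,k$$
belongs to $C_c^\infty(B\setminus\{0\})$ and is nonnegative on $C$.

Let $g=\Delta(\theta k)$ on $\mathbb H^n\setminus\{0\}$. By (4), $g$ is smooth with compact support away from $0$, and
$$\Delta\psi^\varepsilon=g-\varepsilon^{-Q-1}g\circ\delta_{1/\varepsilon}.$$
So for $\psi=\psi^\varepsilon$ the right side of (5) is at most $2L\int\|p\|\,|g(p)|\,dp$, which does not depend on $\varepsilon$. By Fatou's lemma, $k$ is $\mu$-integrable near $0$.

But (3) and (4) give
$$\int_{\delta_{r^m}(C)}k\,d\mu=\int_Ck\,d\mu>0\qquad\text{for every }m,$$
while the sets $\delta_{r^m}(C)$ decrease to the null set $\{0\}$. This is a contradiction. Hence $\sigma=0$, and $f$ is harmonic in $D$. ∎

### 3.3. The set $C_{Q-1}$

It remains to check the hypotheses of Proposition 2 for $C=C_{Q-1}$. Regard $\delta_r$ as the map in (1) with $(a,b)=(0,0)$. Every map in (1) then has the form
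$$(z,t)\mapsto\big(a+rz,\ b+r^2t+2r\,\omega(a,z)\big).$$

*Sign.* For $a,z\in[0,1]^{2n}$ we have $|2r\omega(a,z)|\le2nr<1/8$. Either $(a,b)=(0,0)$ or $\frac12\le b<1$, so each map sends the box $[0,1]^{2n}\times[0,2]$ into itself. Therefore $C$ lies in this box, and $k\ge0$ on $C\setminus\{0\}$. Moreover $k>0$ at the points $(a,b)\in C$ with $a_{n+1}>0$.

*Separation.* Let $(z,t)$ and $(z,t')$ be points of $C$, lying in the pieces with parameters $(a,b)$ and $(a',b')$. The cubes $a+[0,r]^{2n}$ are pairwise disjoint, so $a=a'$. The two preimages in $C$ therefore have the form $(\zeta,u)$ and $(\zeta,u')$, and
$$t-t'=b-b'+r^2(u-u').$$
Let $\beta$ be the supremum of $|t-t'|$ over all such pairs. Since $|b-b'|\le1-N^{-2}<1-r^2$, we get $\beta\le1-r^2+r^2\beta$, so $\beta\le1$. If $b\ne b'$, the same identity now gives $|t-t'|\ge N^{-2}-r^2>0$. Thus distinct pieces are disjoint.

By (3), $0<\mathcal H^s(C)<\infty$. By Proposition 2, $C$ is removable. This proves Theorem A. ∎

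## 4. The representation theorem and the criterion

**Theorem B** ([CM, Theorem 3.12]). *Under the hypotheses of Lemma 1, there are a Borel function $h$ with $|h|\le AL$ and a function $H$ harmonic on all of $D$ such that*
$$f(p)=\int_K\Gamma(q^{-1}p)\,h(q)\,d\mathcal H^s(q)+H(p)\qquad(p\in D\setminus K).$$
*Whenever $B(p,R)\subset D$, we have $|\nabla H(p)|\le AL\big(1+R^{-s}\mathcal H^s(K)\big)$.*

In particular, $\nabla H$ is bounded on every domain $G$ with $K\subset G\Subset D$, which gives the statement of [CM]. There the bounds are written as $\lesssim1$, with the dependence on the data left implicit.

*Proof.* By Lemma 1, write $-\Delta f=h\,\mathcal H^s|_K$, and let $u$ be the integral in the statement. The integral of $\Gamma$ over any ball of radius $R$ is at most $AR^2$: treat the parts inside and outside $B(0,R)$ separately. Hence
$$\int_{B(p,R)}|u|\le ALR^2\,\mathcal H^s(K).$$
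By Fubini's theorem, $\Delta u=\Delta f$ in $D$. So $f-u$ agrees almost everywhere with a harmonic function $H$. By continuity they agree everywhere on $D\setminus K$.

Harmonic functions $g$ on $B(p,R)$ satisfy the standard interior estimate
$$|\nabla g(p)|\le AR^{-Q-1}\int_{B(p,R)}|g|.$$
(On the unit ball this follows from smoothness and the closed graph theorem; then translate and dilate.) Apply it to $g=H-f(p)$, using $|g|\le LR+|u|$ almost everywhere on $B(p,R)$. ∎

Lemma 1 also shows at once that compact $\mathcal H^s$-null sets are removable, which is [CM, Theorem 3.13(i)].

For the next theorem only, $s>0$ is arbitrary and $\mathbb H^n$ is replaced by any complete separable metric group $\mathbb G$ as in [CM]. This means that left translations are isometries, and that there are automorphisms $\delta_r$ multiplying distances by $r$, with $\delta_{rr'}=\delta_r\circ\delta_{r'}$. The proof of (3) is unchanged.

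Let $\Omega$ be continuous away from the identity and invariant under dilations. Put
$$\mathcal K(p,q)=\frac{\Omega(p^{-1}q)}{d(p,q)^s},\qquad T_\varepsilon\phi(p)=\int_{d(p,q)>\varepsilon}\mathcal K(p,q)\phi(q)\,d\mu(q),\qquad T^*\phi=\sup_{\varepsilon>0}|T_\varepsilon\phi|.$$

**Theorem C** ([CM, Theorem 2.3]). *Let $C\subset\mathbb G$ be a separated self-similar set of dimension $s$. Suppose that $S_wp_0=p_0$ and*
$$\eta:=\int_{C\setminus C_w}\mathcal K(p_0,q)\,d\mu(q)\ne0.$$
*Then $T^*1=\infty$ $\mu$-almost everywhere. In particular, $T^*1\notin L^\infty(\mu)$ and $T^*$ is unbounded on $L^2(\mu)$.*

The almost-everywhere conclusion and the use of recurrence are due to [CU]. The proof below shortens theirs in the separated case and avoids the ergodic theorem.

*Proof.* For $p\in C_v$ put $I_v(p)=\int_{C\setminus C_v}\mathcal K(p,q)\,d\mu(q)$. This is a continuous function on $C_v$.

Every pair of distinct points of $C$ is the image under some $S_u$ of a pair in $C$ at distance at least $\gamma$. By compactness and homogeneity, $|\Omega(p^{-1}q)|\le\Lambda$ for some $\Lambda$ and all distinct $p,q\in C$. With $\varepsilon=\gamma r_v/2$, (3) gives
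$$|I_v(p)-T_\varepsilon1(p)|\le\Lambda\varepsilon^{-s}\mu(C_v)=\Lambda(2/\gamma)^s\mu(C).$$
So it suffices to show that $\sup\{|I_v(p)|:C_v\ni p\}=\infty$ almost everywhere.

A change of variables gives
$$I_{uv}(S_up)=I_u(S_up)+I_v(p)\qquad(p\in C_v).$$
Hence $I_{w^m}(p_0)=m\eta$. By continuity, $|I_{w^m}|>m|\eta|/2$ on $C_{w^l}$ for some $l\ge m$. By the same identity, at each point of any cylinder $C_{uw^l}$, one of $|I_u|$ and $|I_{uw^m}|$ exceeds $m|\eta|/4$.

These cylinders cover almost all of $C$. Indeed, cut addresses into blocks of length $l|w|$. The points none of whose first $j$ blocks equals $w^l$ have measure $(1-r_w^{ls})^j\mu(C)$, which tends to $0$. Intersecting these sets of full measure over $m$ completes the proof. ∎

## 5. The sign condition is unnecessary

We return to $\mathbb H^n$ and $s=Q-1$. Nothing above depends on this section. As in [CM], the generating maps contain no rotations.

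**Theorem D.** *Every separated self-similar set $C\subset\mathbb H^n$ of dimension $Q-1$ is removable.*

We need two more classical facts.

* Harmonic functions are real analytic. Indeed, for a cutoff $\varphi$ we have $(\varphi g)(p)=-\int\Gamma(q^{-1}p)\Delta(\varphi g)(q)\,dq$, and $\Gamma$ is analytic away from $0$.
* A closed subset of $\mathbb R^{2n+1}$ contained in countably many Cantor sets has topological dimension at most $0$. Its complement is therefore dense and connected [HW, Theorems II 2 and IV 4].

After a left translation we may assume that $S_0=\delta_r$. Call a function *linear* if it has the form $(z,t)\mapsto c\cdot z$. Define
$$R_wu=r_w^{-1}\big(u\circ S_w-u(S_w0)\big).$$
These operators fix linear functions and do not increase Lipschitz constants. They satisfy $R_wR_v=R_{vw}$ and, for smooth $u$, $\nabla R_wu=(\nabla u)\circ S_w$. If $u$ is smooth near $p$, Taylor's formula gives
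$$R_wu(z,t)\to\nabla u(p)\cdot z\qquad\text{as }r_w\to0\text{ and }S_w0\to p.\tag{6}$$

The next lemma plays the role that analyticity and Mattila's rigidity theorem play in the Euclidean results of [CU].

**Lemma 3.** *A function that is real analytic near $0$ and vanishes on $C$ near $0$ vanishes in a neighbourhood of $0$.*

*Proof.* Suppose not. Give $z$ weight $1$ and $t$ weight $2$. Since $\delta_{r^m}(C)\subset C$ for all $m$, the part of lowest weight of the Taylor series is a nonzero polynomial vanishing on $C$.

Among all nonzero polynomials vanishing on $C$, choose $P$ of least weighted degree. It is not constant, and $[X_1,Y_1]=-4\partial_t$, so $\nabla P\not\equiv0$. The components of $\nabla P$ have lower weighted degree, so $\nabla P(p)\ne0$ for some $p\in C$. Each $R_wP$ vanishes on $C$. Thus (6) shows that $C$ lies in the hyperplane
$$\Pi=\{(z,t):\nabla P(p)\cdot z=0\}.$$

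This hyperplane is a dilation-invariant subgroup containing every $q_i=S_i0$. So $S_i$ maps $\Pi$ onto itself and multiplies its Lebesgue measure by $r_i^s$.

Let $\Pi_\varepsilon=\{q\in\Pi:d(q,C)<\varepsilon\}$, and take $\varepsilon=\gamma/2$ and $\lambda=\max r_i$. The sets $S_i(\Pi_\varepsilon)$ are disjoint subsets of $\Pi_{\lambda\varepsilon}$. Hence
$$|\Pi_{\lambda\varepsilon}|\ge\sum_i r_i^s|\Pi_\varepsilon|=|\Pi_\varepsilon|.$$
This is impossible, because $\{q\in\Pi:\lambda\varepsilon<d(q,C)<\varepsilon\}$ is a nonempty open subset of $\Pi$. ∎

*Proof of Theorem D.* Suppose that $C$ is not removable. Take $f,M,\nu,\rho$ as in the proof of Proposition 2; their construction did not use the sign of $k$. Let $W=\{p:d(p,C)<\rho\}$. Then $S_w(W)\subset W\subset D$, and by (3),
$$W\cap S_w^{-1}(C)=C\qquad\text{for all }w.\tag{7}$$

*Step 1: a global solution.* For $\psi\in C_c^\infty(W)$, the change of variables used for (5) gives
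$$\Big|\langle\Delta R_wf,\psi\rangle-M\int\psi\,d\mu\Big|\le\|\psi\|_\infty\,r_w^{-s}\nu(C_w).$$
Choose words for which the right side tends to $0$. By the Arzelà–Ascoli theorem, a subsequence of the functions $M^{-1}R_wf$ converges to a Lipschitz function $V$ on $W$ with $\Delta V=\mu$.

The domains $S_0^{-m}(W)$ of the functions $R_0^mV$ increase to $\mathbb H^n$. So a subsequence $R_0^{m_j}V$ converges locally uniformly to a Lipschitz function $U$ on $\mathbb H^n$, and
$$\Delta U=\mathcal H^s|_E,\qquad E=\bigcup_{m\ge0}S_0^{-m}(C).$$
Here (7) gives $E\cap S_0^{-m}(W)=S_0^{-m}(C)$, so $E$ is closed and is the support of $\Delta U$. By scaling, $\Delta R_wU=\mathcal H^s|_{S_w^{-1}(E)}$. By (7), this measure equals $\mu$ on $W$.

*Step 2: $\nabla(R_iU-U)=0$ on $C$.* Fix $w$. The function $g=R_wU-V$ is harmonic on $W$. Let $\ell(z,t)=\nabla g(0)\cdot z$. For any linear $\ell'$, (6) gives
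$$R_0^{m_j}R_w(U+\ell')=R_0^{m_j}V+R_0^{m_j}g+\ell'\longrightarrow U+\ell+\ell'.$$
Hence $\operatorname{Lip}(U+\ell+\ell')\le\operatorname{Lip}(U+\ell')$. By induction, $\operatorname{Lip}(U+m\ell)\le\operatorname{Lip}U$ for all $m\ge1$, which forces $\ell=0$.

Now let $g_i=R_iU-U$, which is harmonic on $W$. Since
$$R_wg_i=(R_{iw}U-V)-(R_wU-V),$$
we obtain $\nabla g_i(S_w0)=0$ for every $w$. The points $S_w0$ are dense in $C$, so $\nabla g_i=0$ on $C$.

*Step 3: $E$ is invariant.* The function $g_i$ is harmonic outside the closed set $(E\cup S_i^{-1}(E))\setminus W$. The complement of this set is dense and connected, and it contains $0$. By Lemma 3 and analytic continuation, $\nabla g_i=0$ on this complement. Hence $g_i$ is constant on $\mathbb H^n$. Comparing the supports of $\Delta R_iU$ and $\Delta U$ gives $S_i(E)=E$ for every $i$.

*Step 4: contradiction.* The maps $S_0$ and $S_1$ do not commute, since $C_{01}\ne C_{10}$. Their commutator is therefore a left translation $\tau_a$ with $a\ne0$, and it preserves $E$. Conjugating by a power of $S_0=\delta_r$, we may assume that $\|a\|<\rho$. Then $a^m\in E$ and $d(a^m,a^{m+1})<\rho$ for all $m\ge0$. Since $0\in C$ and $E\cap W=C$, induction gives $a^m\in C$ for all $m$. But the sequence $(a^m)$ is unbounded. ∎
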